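# The planar Turán number of long cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly the maximum number of edges in an $n$-vertex planar graph with no cycle of length $k$, for all sufficiently large $k$ and all $n\ge k^{3.17}$. Sharp bounds were previously known only for $k\le 7$. As a main step we prove sharp forms of the Chen–Yu theorem on long cycles in planar graphs.

## 1. Introduction

Let $\mathrm{ex}_{\mathcal P}(n,C_k)$ be the maximum number of edges in an $n$-vertex planar graph with no cycle of length $k$. Determining it for general $k$ is a basic open problem of planar Turán theory; see [3, 5, 12]. Put $\alpha=\log_2 3$.

**Previous results.** The case $k=3$ follows from Euler's formula. Sharp bounds were found by Dowden [4] for $k=4,5$, and by Ghosh, Győri, Martin, Paulos and Xiao [6] for $k=6$. The case $k=7$ is due to Shi, Walsh and Yu [13] and to Győri, Li and Zhou [7]. The case $k=8$ is open [1].

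A general formula conjectured in [6] was disproved by Cranston, Lidický, Liu and Shantanam [3]; see also [10]. The best general bounds, for $k\ge7$ and large $n$, are
$$3n-6-\frac{6\cdot 3^{\alpha}\,n}{k^{\alpha}}\ \le\ \mathrm{ex}_{\mathcal P}(n,C_k)\ \le\ 3n-6-\frac{n}{4k^{\alpha}} .$$
The lower bound is due to Győri, Varga and Zhu [8], and the upper bound to Shi, Walsh and Yu [12]. The latter rests on the theorem of Chen and Yu [2] that every 3-connected planar graph on $n$ vertices has a cycle of length at least $n^{1/\alpha}$. Examples of Moon and Moser [11] show that this exponent is optimal.

**New results.** Define two sequences $f$ and $h$ by the same recurrence
$$g(\ell)=2g(\lfloor \ell/2\rfloor)+g(\lceil \ell/2\rceil),$$
with initial values $f(0)=0$, $f(1)=1$ and $h(2)=1$, $h(3)=2$. Thus
$$h(2),h(3),\ldots=1,2,3,4,6,7,9,10,12,14,18,\ldots$$
The number $f(\ell)$ counts the odd entries in the first $\ell$ rows of Pascal's triangle [9].

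**Theorem 1.** *Let $k\ge 10^{22}$. For every $n\ge k^{2\alpha}$,*
$$\boxed{\ \mathrm{ex}_{\mathcal P}(n,C_k)=3n-6-\left\lceil\frac{n-2-h(\lfloor k/2\rfloor)}{h(\lfloor (k-1)/2\rfloor)}\right\rceil\ }$$
*For every $n\ge h(\lfloor k/2\rfloor)+2$, the left side exceeds the right side by $0$, $1$ or $2$.*

In particular $\pi_k=\lim_n \mathrm{ex}_{\mathcal P}(n,C_k)/n$ equals $3-1/h(\lfloor (k-1)/2\rfloor)$. The constant in the earlier bounds therefore has no limiting value: $k^\alpha(3-\pi_k)$ tends to $9$ along $k=2^j+1$, and to $3^{\alpha+1}/2\approx8.557$ along $k=3\cdot2^j+1$. For large $k$ we also disprove the conjecture of [3] that the construction given there is extremal (Section 7).

The threshold $10^{22}$ is not optimized. Some threshold is necessary, since the formula fails for $k=7$. We do not settle the range $8\le k<10^{22}$.

The proof needs exact long-path theorems. For an edge $e$ of $G$, let $\ell(G,e)$ be the maximum length of a path between the ends of $e$. A *circuit graph* is a 2-connected plane graph with a distinguished facial cycle $C$ such that every nonempty vertex set disjoint from $C$ has at least three neighbours. Every 3-connected plane graph is a circuit graph, for any choice of $C$.

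**Theorem 2.** *Let $G$ have $n\geq3$ vertices.*

*(a) If $G$ is a circuit graph and $e\in E(C)$, then $2n-3\le f(\ell(G,e))$.*

*(b) If $G$ is a triangulation and $e\in E(G)$, then $n-2\le h(\ell(G,e))$.*

*Both bounds are attained for every value $\ell(G,e)\ge2$.*

We also obtain a planar Erdős–Gallai theorem with no largeness assumption.

**Theorem 3.** *For every $m\ge2$, an $n$-vertex planar graph with no cycle longer than $2m$ has at most $(3-1/h(m))(n-1)$ edges. The coefficient is best possible.*

**Sources of ideas.** Our construction refines the stacked triangulations of [11] and glues them along an edge, as in [8]. The induction on circuit graphs, in which one of three parts may be discarded, goes back to [2]. Lemma 10 extends a minimal-cycle argument of [12]. The proofs use only standard facts about planarity and connectivity.

## 2. Preliminaries

Graphs are simple, and plane graphs are drawn on the sphere. We write $N(S)$ for the set of neighbours of $S$ outside $S$. A triangulation is a maximal plane graph with $n\ge3$ vertices; it has $2n-4$ faces.

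**Deficiency.** Put $\delta(G)=3|G|-6-e(G)$. Let $G$ be 2-connected and plane. The *deficiency* of a face of length $s$ is $s-3$, and these numbers sum to $\delta(G)$. A *disc* is the subgraph drawn in a closed region bounded by a cycle. It is 2-connected. Its faces are the faces of $G$ in that region, and its deficiency is the sum of their deficiencies.

**Sweeping.** Suppose two $x$–$y$ paths bound a disc. One can be moved to the other through a sequence of $x$–$y$ paths in the disc, crossing one face at a time and each face once. This is the usual ear decomposition of a plane graph. Crossing a face of length $s$ changes the length of the path by at most $s-2$.

**Lobes and leaves.** A *lobe* of $G$ is a nonempty connected vertex set $A$ with exactly two neighbours $x,y$. Its *torso* is $G_A=G[A\cup\{x,y\}]+xy$, and we put $\ell(A)=\ell(G_A,xy)$. The lobe is *proper* if $A\cup N(A)\ne V(G)$. A *leaf* is an inclusion-minimal proper lobe.

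If $G$ is 2-connected and planar, the torso of a proper lobe $A$ is planar, and counting edges gives
$$\delta(G-A)=\delta(G)-1-\delta(G_A).\tag{1}$$
If $G$ also has minimum degree at least 3, its leaves correspond to the leaves of Tutte's decomposition tree [14]. Their torsos are then 3-connected, distinct leaves are disjoint and nonadjacent, and $G$ either is 3-connected or has at least two leaves.

**The sequences.** Write $F=2h$. Let $u=2^j$, $\theta=3^j$ and $0\le r\le u$. Induction on $j$ gives $f(u)=\theta$ and
$$\begin{gathered}
f(u+r)=\theta+2f(r),\qquad f(2u+r)=3\theta+2f(r),\qquad f(3u+r)=5\theta+4f(r),\\
F(iu+r)=(2i-2)\theta+2f(r)\quad(i=2,3,4),\qquad F(5u+r)=8\theta+4f(r).
\end{gathered}\tag{2}$$

**Lemma 4.**

*(i) Both $f$ and $h$ are strictly increasing, and $h(\ell)\le \ell^\alpha$. If $\ell\ge2^{j+1}$, then $h(\ell+1)\le(1+(2/3)^j)h(\ell)$.*

*(ii) $\frac54F(\ell)\le f(\ell)\le\frac32F(\ell)$ for $\ell\ge2$.*

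*(iii) $f(a+b)\ge f(a)+2f(b)$ for $a\ge b\ge0$.*

*(iv) If $a\ge2$ and $t\le\min\{f(a),f(b)\}$, then $F(a+b)\ge\min\{F(a)+2t,\ f(a)+t\}$.*

*Proof.* The first identity in (2) gives, by induction, $1\le f(r+1)-f(r)\le2^j$ for $0\le r<2^j$. Parts (i) and (ii) now follow from (2) on writing $\ell=iu+r$ with $i\in\{2,3\}$ and $0\le r<u$.

Write $a_0=\lfloor a/2\rfloor$ and $a_1=\lceil a/2\rceil$, and similarly for $b$. Associate with $(a,b)$ the three pairs
$$\begin{aligned}&(a_0,b_0),\ (a_0,b_1),\ (a_1,b_0)&&\text{if $a,b$ are both odd},\\ &(a_0,b_0),\ (a_0,b_0),\ (a_1,b_1)&&\text{otherwise}.\end{aligned}$$
Summing $f$ over the first coordinates gives $f(a)$, and over the second gives $f(b)$. The coordinate sums of the three pairs are at most $\lfloor\frac{a+b}2\rfloor$, $\lfloor\frac{a+b}2\rfloor$ and $\lceil\frac{a+b}2\rceil$.

Part (iii) is clear if $b=0$ or $a=b$. Otherwise apply induction on $a+b$ to the three pairs and add.

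The same pairs prove, by induction on $j$, that for $u=2^j$,
$$f(a)+f(b)\le f(u)+f(s)\quad\text{if } 0\le a,b\le u,\ \ s\ge0,\ \ a+b\le u+s.\tag{3}$$
The base case $u=1$ is immediate.

For (iv), replace $b$ by $\min\{a,b\}$, so that we may assume $a\ge b$ and $t=f(b)$. Choose $u=2^j$ with $3u/2<a\le3u$. Define $\lambda(iu+r)=i\theta+f(r)$ for $i\ge0$ and $0\le r\le u$. By (iii) and (3), $\lambda$ is superadditive. By (2), we have $f=2\lambda-\theta$ on $[u,3u]$. We also have $F\ge2\lambda-2\theta$ on $[2u,6u]$, with equality on $[2u,5u]$.

If $b\ge u$, these facts give $F(a+b)\ge f(a)+f(b)$. If $b\le u$ and $a\ge2u$, they give $F(a+b)\ge F(a)+2f(b)$.

It remains to treat $b\le u$ and $a=u+s$ with $u/2<s<u$. By (2), $F(u+z)=\theta+f(z)$ for $u/2\le z\le2u$, and $f(a)=\theta+2f(s)$. Hence (iii) gives
$$F(a+b)\ge\theta+f(s)+f(b)+\min\{f(b),f(s)\}=\min\{F(a)+2f(b),\ f(a)+f(b)\}.\qquad\square$$

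## 3. Long paths in circuit graphs

A *strip* is a planar graph $\widehat H$ with two *ends* $x,y$ and two further vertices $p,q$, its *poles*, such that $pq,px,py,qx,qy$ are edges and $H=\widehat H-\{p,q\}$ satisfies:

- **(S1)** Every vertex of $H$ lies on an $x$–$y$ path in $H$.
- **(S2)** Every nonempty subset of $V(H)\setminus\{x,y\}$ has at least three neighbours in $\widehat H$.

A *$p$-cap* is a connected set $A\subseteq V(H)\setminus\{x,y\}$ whose neighbourhood in $\widehat H$ consists of $p$ and two vertices of $H$. Let $\kappa_p$ be the maximum size of a $p$-cap, or $0$ if there is none. Define $q$-caps and $\kappa_q$ similarly.

**Lemma 5.** *In a strip, the maximum length $\ell$ of an $x$–$y$ path in $H$ satisfies*
$$f(\ell)\ge2\bigl(|H|-\min\{\kappa_p,\kappa_q\}\bigr)-3\qquad\text{and}\qquad f(\ell)\ge|H|-1.$$

*Proof.* We use induction on $|H|$. The case $|H|=2$ is clear. Let $|H|\ge3$, and delete the edge $xy$ if it is present.

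**Preparation.** Both $H-x$ and $H-y$ are connected, so the triangles $pqx$ and $pqy$ bound faces. By (S1), the boundary of $H$ consists of two $x$–$y$ paths $P$ and $Q$, facing $p$ and $q$ respectively. Join $p$ to all of $P$ and $q$ to all of $Q$. By (S2) this creates no new cap, so it suffices to treat the new strip.

Now a $p$-cap meets $P$, avoids $Q$, and has its two neighbours in $H$ on $P$. A $q$-cap is connected, meets $Q$ and avoids $P$, so it is disjoint from every $p$-cap. Thus $\kappa_p+\kappa_q\le|H|-2$, and the first inequality implies the second. By symmetry it suffices to prove $f(\ell)\ge2(|H|-\kappa_q)-3$.

**A partition of $H$.** Let $A$ be a largest $p$-cap, and let $a,b$ be its neighbours in $H$, in this order along $P$. If there is no $p$-cap, let $A=\varnothing$ and let $ab$ be any edge of $P$.

Choose disjoint sets $L\supseteq V(xPa)$ and $R\supseteq V(bPy)$ in $H-A$, with $|L|+|R|$ maximum, such that:

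- every vertex of $L$ lies on an $x$–$a$ path in $H[L]$;
- every vertex of $R$ lies on a $b$–$y$ path in $H[R]$.

Let $B=V(H)\setminus(L\cup A\cup R)$. A component of $H[B]$ has at most one neighbour in $L$, since otherwise we could add an ear to $L$. Likewise it has at most one neighbour in $R$. It has no neighbour in $A\cup\{p\}$. By (S2), it is therefore a $q$-cap adjacent to both $L$ and $R$. Two such components and $p$ would form a $K_{3,3}$-minor with $L$, $R$ and $q$. Hence $|B|\le\kappa_q$.

**Three smaller strips.** Let $\ell_L$ be the maximum length of an $x$–$a$ path in $H[L]$. Define $\ell_A$ for $a$–$b$ paths in $H[A\cup\{a,b\}]$, and $\ell_R$ for $b$–$y$ paths in $H[R]$. Then $\ell\ge\ell_L+\ell_A+\ell_R$.

Contract $xPa$ and $bPy$, and delete the other vertices of $H-A$. This shows that $H[A\cup\{a,b\}]$, together with $p$ and $q$, forms a strip with no $q$-cap. It is smaller, because $Q$ has an internal vertex. Thus
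$$f(\ell_A)\ge2|A|+1.\tag{4}$$

If $x\ne a$, contract the connected set $A\cup R\cup B\cup\{q\}$ into $q$. We obtain a strip on $L$ with ends $x,a$. To check (S2), note that a nonempty subset of $L\setminus\{x,a\}$ has at least two neighbours in $L$, and either is adjacent to a pole or keeps its old neighbourhood. Every $p$-cap of this strip is a $p$-cap of the original one. Therefore
$$f(\ell_L)\ge2(|L|-|A|)-3\qquad\text{and}\qquad f(\ell_L)\ge|L|-1.\tag{5}$$
These inequalities also hold if $x=a$, when $|L|=1$. The same inequalities hold for $R$.

**Combining the paths.** By Lemma 4(iii), $f(\ell)$ is at least the largest of $f(\ell_L),f(\ell_A),f(\ell_R)$ plus twice each of the other two. If $\ell_A$ is largest, (4) and (5) give
$$f(\ell)\ge(2|A|+1)+2(|L|-1)+2(|R|-1).$$
If $\ell_L$ is largest, they give
$$f(\ell)\ge\bigl(2(|L|-|A|)-3\bigr)+2(2|A|+1)+2(|R|-1).$$
The case of $\ell_R$ is symmetric. Each right side equals $2(|H|-|B|)-3$. $\square$

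**Proof of the bound in Theorem 2(a).** Let $e=xy$. Add a vertex $p$ joined to all of $C$, and then a vertex $q$ in the face $pxy$, joined to $p,x,y$. A set that avoids $x,y$ and meets $C$ is adjacent to $p$ and to at least two vertices of $G$, so (S2) holds. We obtain a strip with $\kappa_q=0$, and Lemma 5 applies. $\square$

**Corollary 6.** *Let $X$ be a disc with $t$ faces in a triangulation, bounded by a triangle. Any two corners of $X$ are joined by a path in $X$ that avoids the third corner and whose length $\ell$ satisfies $f(\ell)\ge t$.*

*Proof.* Take the two corners as ends, the third as $p$, and a new vertex adjacent to the three corners as $q$. This is a strip with $\kappa_q=0$ and $2|H|-3=t$. $\square$

## 4. Triangulations

**Lemma 7.** *Let $T$ be a triangulation with $W\ge4$ faces, and let $e\in E(T)$. There are an integer $t$ with $1\le t\le W/2$, a triangulation $T'$ that is a minor of $T$, and an edge $e'$ of $T'$ with the following properties. Here $b$ is the least integer with $f(b)\ge t$.*

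*(i) $T'$ has at least $W-2t$ and fewer than $W$ faces, and $\ell(T,e)\ge b+\ell(T',e')$.*

*(ii) $f(\ell(T,e)-b)\ge W-t$.*

*(iii) $T$ has a cycle of length at least $b+\ell(T'',e)$, for some triangulation $T''$ that contains $e$ and has $W-t+1$ faces.*

*Proof.* Let $e=xy$. List the common neighbours of $x,y$ as $w_1,\dots,w_r$, in order around $x$ starting from $e$. The triangles $xyw_i$ bound nested discs $\Delta_1\subset\dots\subset\Delta_r$. The first has one face and the last has $W-1$ faces.

Choose the last $i$ for which $\Delta_i$ has at most $W/2$ faces. Then $\Delta_i$ and the disc complementary to $\Delta_{i+1}$ each have at most $W/2$ faces. Call them $X$ and $X'$, named so that their numbers of faces satisfy $t\ge t'$. Let $xyw$ be the boundary of $X$.

Delete the interior vertices of $X$ and $X'$. Now $x,y$ have exactly two common neighbours. Contracting $xy$ to a vertex $z$ therefore gives a triangulation $T'$ with $W-t-t'$ faces. Put $e'=zw$.

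A longest $w$–$z$ path in $T'$ lifts to a path of the same length from $w$ to one of $x,y$ that avoids the other. Say it ends at $x$. Corollary 6 gives a $y$–$w$ path of length at least $b$ in $X-x$. Joining the two paths proves (i).

For (ii), use Corollary 6 to go from $x$ to $w$ in $X$, avoiding $y$. Then use it to go from $w$ to $y$ in the complementary disc, avoiding $x$.

For (iii), obtain $T''$ from $T$ by deleting the interior of $X$. Combine a longest $x$–$y$ path in $T''$ with an $x$–$y$ path of length at least $b$ in $X-w$. $\square$

**Proof of the bound in Theorem 2(b).** We show $F(\ell(T,e))\ge W$ by induction on the number $W$ of faces. For a triangle, both sides equal 2. Otherwise apply Lemma 7 and put $a=\ell(T,e)-b\geq2$. By (i) and induction, $F(a)\ge W-2t$. By (ii), $f(a)\ge W-t\ge t$. Lemma 4(iv) gives $F(a+b)\ge W$. $\square$

**Lemma 8.** *For each $\ell\ge2$ there is a triangulation $T_\ell$ with $h(\ell)+2$ vertices and an edge $xy$ such that every $x$–$y$ path has length at most $\ell$, and every cycle has length at most $2\ell-1$. It has subtriangulations containing $xy$ of every order from $3$ to $h(\ell)+2$.*

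*Proof.* Let $R_1$ be a triangular face. For $a\ge2$, divide a triangle into three by a central vertex. Fill the three parts with $R_{\lceil a/2\rceil}$, $R_{\lfloor a/2\rfloor}$, $R_{\lfloor a/2\rfloor}$ to obtain $R_a$. This disc has $f(a)$ faces.

Consider a path whose ends are not interior to $R_a$ and which enters the interior $s$ times. We claim that for every $u\ge\max\{1,\lfloor a/2\rfloor\}$, it contains at most
$$s(u-1)+\max\{a-u,0\}\tag{6}$$
interior vertices. This is clear if $a=1$ or $s=0$. Otherwise (6) is nondecreasing in $u$, so we may take $u=\lfloor a/2\rfloor$. The path enters the interiors of the three smaller discs at most $s+1$ times in total. By induction, its number of interior vertices is at most
$$1+(s+1)(u-1)+(\lceil a/2\rceil-u)=s(u-1)+a-u.$$

Now write $\ell=iu+r$, where $i\in\{2,3\}$, $u=2^j$ and $0\le r<u$. Fill one face of $K_{i+1}$ with $R_{u+r}$ and the other $2i-3$ faces with $R_u$. By (2), the resulting triangulation $T_\ell$ has $F(\ell)$ faces. Let $xy$ be an edge of $K_{i+1}$. By (6), an $x$–$y$ path has at most $(i-1)+i(u-1)+r=\ell-1$ internal vertices.

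Suppose a cycle $C$ has length at least $2\ell$. Join $\{x,y\}$ to $C$ by two disjoint, possibly trivial, paths. This gives an $x$–$y$ path longer than $\ell$, unless $x,y$ lie on $C$ and split it into two arcs of length $\ell$. In that case 3-connectivity gives a path between the interiors of the arcs, internally disjoint from $C$. The two $x$–$y$ paths that switch arcs along it have total length greater than $2\ell$, a contradiction.

Finally, $T_\ell$ is built from a triangle containing $xy$ by repeatedly inserting a vertex into a face. This gives the subtriangulations. $\square$

The graphs $T_\ell$ attain equality in Theorem 2(b). Deleting one corner of $R_\ell$ gives equality in Theorem 2(a), by (6) with $s=1$. This completes the proof of Theorem 2.

When no edge is prescribed, we need to gain a constant factor over Theorem 2(b).

**Lemma 9.** *Let $G$ be a 3-connected planar graph with no cycle longer than $c$. Then*
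$$|G|-2\le\begin{cases}\frac{80}{81}h(c)&\text{if }\delta(G)=0,\\[2pt] h(c)&\text{if }\delta(G)=1,\\[2pt] \frac32h(c)&\text{in all cases.}\end{cases}$$

*Proof.* The last bound follows from Theorem 2(a) and Lemma 4(ii).

If $\delta(G)=1$, let $xyzw$ be the quadrilateral face. The triangulation $G+xz$ has an $x$–$y$ path of length $\ell\ge3$ with $h(\ell)\ge|G|-2$. If this path avoids $xz$, close it with $xy$. Otherwise delete $x$ and close it with $zy$. In both cases $c\ge\ell$.

Now let $G$ be a triangulation with $W\ge4$ faces. Put $\eta=W/80$, and suppose that $F(c)<W+\eta$. Starting from any edge, iterate Lemma 7 until a triangle remains. Let $t_i,b_i$ be the parameters at step $i$, and let $W_i$ be the number of faces after that step. Put $\sigma_i=t_1+\dots+t_i$, so that $W_i\ge W-2\sigma_i$.

Each triangulation in the sequence is a minor of $G$, so it has no cycle longer than $c$. Lemma 7(iii) and Theorem 2(b) give $F(c-b_i)\ge W_{i-1}-t_i\ge W_{i-1}/2\ge t_i$. By Lemma 4(ii) and (iv),
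$$F(c)\ge W_{i-1}+\min\{t_i,\ W_{i-1}/8\}.$$
If $\sigma_{i-1}<3\eta$, then $W_{i-1}>74\eta$, so $\frac98W_{i-1}>F(c)$. The minimum must then be $t_i$, and we obtain
$$\sigma_i<\eta+3\sigma_{i-1}.\tag{7}$$

The final value of $\sigma$ is at least $(W-2)/2>3\eta$. Let $i$ be the first index with $\sigma_i\ge\eta/2$, and $j$ the first with $\sigma_j\ge3\eta$. By (7), $\sigma_i<5\eta/2$ and $\sigma_j<10\eta$. Thus both $\sigma_i$ and $\sigma_j-\sigma_i$ are at least $\eta/2$.

Put $b=b_1+\dots+b_j$. Splitting this sum after its $i$th term and using Lemma 4(iii), we get $f(b)\ge t$, where $t=\sigma_j+\eta/2$. Lemma 7(i) and Theorem 2(b) give $F(c-b)\ge W_j>60\eta>4t$. By Lemma 4(ii) and (iv),
$$F(c)\ge W_j+2t\ge W+\eta,$$
a contradiction. $\square$

## 5. Two lemmas on deficiency

A $C_k$-free graph may have arbitrarily long cycles. The first lemma rules these out in discs of small deficiency. The second cuts a graph into few such discs.

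**Lemma 10.** *Let $k\ge16d+4$. If a disc of deficiency at most $d$ contains a cycle of length at least $k+d$, then it contains $C_k$.*

*Proof.* Choose a cycle $C$ of length $k+s$, with $s\ge d$, whose interior within the disc is minimal. Faces have length at most $d+3$, so the interior of $C$ is not a single face. Sweeping across one face gives a cycle with smaller interior and length at least $k+s-d-1$. Hence $s\le2d$. We may assume $s\ge1$.

A *chord* here means a chord drawn inside $C$. An *arc* is a subpath of $C$ between the ends of a chord. Its *capacity* is its length minus one.

We claim that there are two families of arcs, each of total capacity at least $s$, such that all the arcs are pairwise edge-disjoint. If both arcs of some chord have length greater than $s$, take these two arcs. Otherwise every chord has a *short* arc, meaning one of length at most $s$.

At most $4d$ edges of $C$ lie on nontriangular faces inside $C$. Any other edge $uv$ of $C$ lies on an inner triangular face $uvw$, and $w\in V(C)$ by minimality. If $uv$ were in no short arc, then the chords or edges $vw$ and $wu$ would show that $|C|\le2s+1$, which is false.

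The short arcs therefore cover at least $k+s-4d\ge6s$ edges. Since chords do not cross, the maximal short arcs are edge-disjoint. Their total capacity is at least $3s$, and each has capacity less than $s$. They can thus be divided into two families as claimed.

In each family, sweep the arcs to their chords, one after another. The decrease in length starts at $0$ and ends at $s$ or more. Crossing a face of deficiency $i$ skips at most $i$ integer values. So the two families together miss at most $d\le s$ values in $\{0,\dots,s\}$, counted with multiplicity.

Hence for some $a\in\{0,\dots,s\}$, the first family achieves a decrease of $a$ and the second a decrease of $s-a$. The regions swept have disjoint interiors. Making both replacements gives a cycle of length $k$. $\square$

**Lemma 11.** *Let $G$ be a 2-connected plane graph with $\delta=\delta(G)>10^9$, in which no two faces share 200 vertices. Then its faces can be partitioned into fewer than $\delta/10$ classes, each of which is a single face or the set of faces of a disc of deficiency at most $10^9$.*

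*Proof.* Let $\Gamma$ be the dual graph, which is connected and has no cut vertex. Put $M=20000$. Let $S$ be the set of faces of deficiency greater than $M$, so $|S|\le\delta/M$.

**The graph $\Gamma-S$ has at most $602|S|+1$ components.** This is clear if $|S|\le1$. Otherwise every component has at least two neighbours in $S$. By planarity, at most $2|S|$ components have three or more such neighbours, and the remaining components determine at most $3|S|$ distinct pairs of neighbours.

Removing two closed faces with $r$ common vertices from the sphere leaves at most $\max\{r,1\}$ regions. So each pair occurs for fewer than 200 components, which proves the bound.

**A partition into connected sets.** In each component of $\Gamma-S$, take a rooted spanning tree. Its maximum degree is at most $M+3$. Repeatedly remove a minimal subtree that consists of a vertex and all its remaining descendants and has total deficiency at least $M$.

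Each removed set has deficiency between $M$ and $M(M+4)<10^9$. What remains of the tree is empty, or connected with deficiency less than $M$. Add the members of $S$ as singletons. We obtain a partition of $V(\Gamma)$ into $N$ connected sets, where
$$2\le N\le604\,\delta/M+1.$$

For a connected proper subset $R$ of $V(\Gamma)$, let $\beta(R)$ be the number of components of $\Gamma-R$. Contract the $N$ parts and take a spanning tree of the resulting graph. For each part $R$, the number $\beta(R)$ is at most its degree in this tree. Thus
$$\sum_R\beta(R)\le2N-2<\delta/10.$$

**Refinement.** We show that any connected proper subset $R$ can be partitioned into at most $\beta(R)$ connected sets with connected complements. Use induction on $\beta=\beta(R)$, and assume $\beta\ge2$.

Contract each component of $\Gamma-R$. The resulting graph has no cut vertex, so it has a cycle through $j\ge2$ of the contracted vertices. These vertices divide the cycle into $j$ nonempty paths in $R$. Extend the paths to a partition of $R$ into connected sets $R_1,\dots,R_j$.

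One component of $\Gamma-R_i$ contains all the other sets $R_{i'}$ and the $j$ old components met by the cycle. Any further component is one of the remaining $\beta-j$ old components, and has all its neighbours in $R_i$. Hence $\sum_i\beta(R_i)\le j+(\beta-j)=\beta$. In particular each $\beta(R_i)<\beta$, and induction applies.

Refine every part in this way. By the duality of bonds and cycles, each resulting class is the set of faces of a disc. $\square$

## 6. Proof of Theorem 1

Fix $k\ge10^{22}$, and put
$$m=\lfloor (k-1)/2\rfloor,\qquad m'=\lfloor k/2\rfloor,\qquad \mu=h(m),\qquad\mu'=h(m'),\qquad d=10^9.$$
Then $m+m'=k-1$ and $m\ge2^{72}$. Lemma 4(i) with $j=71$, together with $h(2\ell)=3h(\ell)$, gives
$$\mu\le\mu'\le h(m+d+2)\le1.001\mu,\qquad h(k+d)\le3.003\mu.\tag{8}$$

### The construction

Let $n\ge\mu'+2$ and $s=\lceil(n-2-\mu')/\mu\rceil$. Take one copy of $T_{m'}$ and $s$ subtriangulations of $T_m$, and identify their edges $xy$. By Lemma 8, their orders can be chosen so that the resulting planar graph has $n$ vertices. It has $3n-6-s$ edges.

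A cycle within one piece has length at most $2m'-1<k$. Any other cycle consists of two $x$–$y$ paths in different pieces, so it has length at most $m+m'<k$. This proves the lower bound.

### The upper bound

Write $\nu(G)=|G|-2$. An *anchor* is a lobe $A$ whose torso is a triangulation and which satisfies $\mu\le|A|\le\mu'$.

**Proposition 12.** *Every $C_k$-free planar graph $G$ with at least two vertices satisfies at least one of*
$$\nu(G)\le\mu'+\mu\,\delta(G),\tag{A}$$
$$\nu(G)\le2.97\mu+(\mu-1)\,\delta(G).\tag{B}$$
*If $G$ has an anchor, then it satisfies* (A).

This implies Theorem 1. Inequality (A) is exactly the required upper bound. If (B) holds and (A) fails, then $\delta(G)\le2\mu-1$. Hence $|G|\le2\mu^2+2<k^{2\alpha}$, since $\mu\le m^\alpha\le k^\alpha/3$. In all cases $\nu(G)\le\mu'+\mu(\delta(G)+2)$, which gives the last sentence of the theorem.

*Proof of Proposition 12.* Let $G$ be a counterexample with the fewest vertices, and fix a plane embedding. Whether or not $G$ has an anchor, it violates (A). In particular $|G|\ge4$.

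**Step 1. $G$ is 2-connected, and no two faces share 200 vertices.**

If $G$ is not 2-connected, write it as the union of two smaller graphs $G_1,G_2$ with exactly one common vertex. In this case put $r=2$ and $z=1$.

If $G$ is 2-connected and two faces share 200 vertices, join a point of one face to a point of the other by 200 internally disjoint curves through these vertices. The curves divide $G$ into a ring of edge-disjoint smaller graphs $G_1,\dots,G_{200}$, with consecutive ones sharing one vertex. In this case put $r=200$ and $z=198$.

In both cases every $G_i$ has at least two vertices, and
$$\nu(G)=\sum_i\nu(G_i)+z,\qquad\delta(G)=\sum_i\delta(G_i)+3z,\qquad 2.97\mu(r-1)+z\le3z(\mu-1).$$
Every $G_i$ satisfies $\nu(G_i)\le2.97\mu+\mu\delta(G_i)$. This follows from minimality if $\delta(G_i)\ge0$, and is immediate otherwise, since then $G_i=K_2$. Adding these inequalities shows that if some $G_i$ satisfies (A), then so does $G$.

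Thus no $G_i$ satisfies (A). By minimality they all satisfy (B) and have no anchor. Adding again shows that $G$ satisfies (B), so $G$ must have an anchor $A$.

The graph $G[A\cup N(A)]$ is a triangulation with at most one edge removed. Any two of its edges are linked by a sequence of triangles in which consecutive triangles share an edge. Each triangle of $G$ lies in a single $G_i$. Therefore $A$ is an anchor of some $G_i$, a contradiction.

**Step 2. $G$ has minimum degree at least 3. Any two distinct leaves $A,B$ satisfy $\ell(A)+\ell(B)\ge k$. Unless both torsos are triangulations, $\ell(A)+\ell(B)\ge k+d$.**

If $G$ has an anchor, fix a largest one, $A_0$. It is proper, since otherwise (A) holds. Its torso is 3-connected, so it is a leaf. All vertices of $A_0\cup N(A_0)$ have degree at least 3 in $G$.

Let $A$ be a proper lobe, disjoint from $A_0\cup N(A_0)$ if $A_0$ exists. We claim that
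$$|A|>(\mu-1)(1+\delta(G_A))\qquad\text{and}\qquad|A|>\mu.\tag{9}$$
If $A_0$ exists, it is an anchor of $G-A$, so $G-A$ satisfies (A). Then (1) gives $|A|>\mu(1+\delta(G_A))$.

If there is no anchor, then $G$ violates both (A) and (B), while $G-A$ satisfies one of them. So (1) gives the first inequality in (9), and hence $|A|\ge\mu$. Equality would force $\delta(G_A)=0$ and make $A$ an anchor. This proves (9).

A vertex of degree 2 would be a lobe contradicting (9). So the minimum degree is at least 3, and (9) applies to every leaf $A\ne A_0$. There are two cases for such a leaf.

- If $G_A$ is a triangulation, Theorem 2(b) gives $h(\ell(A))\ge|A|>\mu$. Hence $\ell(A)\ge m+1$.
- Otherwise, Theorem 2(a) and Lemma 4(ii) give $3h(\ell(A))\ge f(\ell(A))>2|A|>4(\mu-1)$. By (8), $\ell(A)>m+d+2$.

Theorem 2(b) also gives $\ell(A_0)\ge m$. Since $2m+2\ge k$, it remains only to consider $A_0$ together with another leaf $B$ whose torso is a triangulation.

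If $|B|>\mu'$, then $\ell(B)\ge m'+1$, and the sum is at least $k$. Otherwise $B$ is an anchor, so $|A_0|\ge|B|>\mu$. Then both $\ell(A_0)$ and $\ell(B)$ are at least $m+1$.

**Step 3. No disc of deficiency at most $d$ contains two distinct leaves together with all their incident edges.**

Suppose a disc contains such leaves $A,B$. Since the disc is 2-connected, it has a cycle meeting both. This cycle consists of one path through $A$, one path through $B$, and some number $s\ge0$ of other edges. Replacing the two paths by longest ones gives a cycle of length $s+\ell(A)+\ell(B)$.

By Lemma 10, this length is less than $k+d$. Step 2 then shows that both torsos are triangulations and that $s<d$.

In $G_A$, sweep a longest path between the two neighbours of $A$ to the edge joining them. This produces paths through $A$ of all lengths from $2$ to $\ell(A)$. The same holds for $B$. So $G$ has cycles of every length from $s+4$ to $s+\ell(A)+\ell(B)$. This range includes $k$, a contradiction.

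**Step 4. $\delta(G)>d$.**

Otherwise $G$ itself, with any one face regarded as the outside, is a disc of deficiency at most $d$. By Step 3 it is 3-connected. It therefore has no proper lobe, and hence no anchor.

By Lemma 10, $G$ has no cycle longer than $k+d$. Lemma 9 and (8) bound $\nu(G)$ by $2.97\mu$, $3.01\mu$ or $4.51\mu$, according as $\delta(G)=0$, $\delta(G)=1$ or $\delta(G)\ge2$. In each case (B) holds, a contradiction.

**Step 5. Every disc $D$ of deficiency at most $d$ has fewer than $19\mu$ faces.**

First suppose that no leaf lies in the interior of $D$. A nonempty set of interior vertices with at most two neighbours would contain a proper lobe, and hence a leaf. So $D$ is a circuit graph. By Lemma 10, Theorem 2(a), Lemma 4(ii) and (8), its number of faces is at most
$$2|D|-5<f(k+d)\le3h(k+d)<9.1\mu.$$

Otherwise, by Step 3, exactly one leaf $A$ lies in the interior. By 2-connectivity, there is a path through a vertex of $A$ that meets the boundary of $D$ exactly in its two ends. This path splits $D$ into two discs with no leaf in their interiors. Apply the previous bound to each.

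**Conclusion.** By Steps 1 and 4, Lemma 11 applies. By Step 5, $G$ therefore has fewer than $19\mu\cdot\delta(G)/10$ faces. But (A) fails, so Euler's formula shows that the number of faces is
$$2\nu(G)-\delta(G)>(2\mu-1)\,\delta(G)\ge1.9\mu\,\delta(G).$$
This contradiction proves Proposition 12 and Theorem 1. $\square$

## 7. Consequences

**Proof of Theorem 3.** Put $\mu=h(m)$, and let $G$ be a smallest counterexample. Then $G$ is 2-connected. It has minimum degree at least 3, since $3-1/\mu\ge2$.

Deleting a leaf $A$ removes $3|A|-1-\delta(G_A)$ edges, so minimality gives $|A|>\mu(1+\delta(G_A))$. By Theorem 2 and Lemma 4(ii), $\ell(A)>m$. Two leaves would give a cycle longer than $2m$, so $G$ is 3-connected.

Since $G$ is a counterexample, $|G|-2\ge\mu(\delta(G)+3)$. This contradicts Lemma 9 with $c=2m$, as $h(2m)=3\mu$.

Gluing copies of $T_m$ along $xy$ shows that the coefficient is best possible. $\square$

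**The conjecture of Cranston, Lidický, Liu and Shantanam.** It was conjectured in [3] that extremal graphs arise by substituting a largest $C_k$-free triangulation $B$ into a densest subcubic plane graph of girth $k+1$. By the count in [3], the ratio of edges to vertices in these graphs tends to
$$\frac{(3|B|-6)(k-1)}{(|B|-1)(k-1)-2}=3-\frac{3-6/(k-1)}{|B|-1-2/(k-1)}.$$
For $k\ge10^{22}$, Proposition 12 gives $|B|\le2.97\mu+2$, where $\mu=h(\lfloor(k-1)/2\rfloor)$. The ratio is then strictly less than $3-1/\mu=\pi_k$, so the conjecture fails for all such $k$.
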